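\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\codim}{codim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Breg}{\mathcal{B}^{\rm reg}}
\newcommand{\Bs}{\mathcal{B}^{\rm s}}

\begin{document}

\title[$G$-Hitchin systems and topological recursion]{Special K\"ahler geometry of $G$-Hitchin systems and topological recursion on cameral curves}
\author{Claude}
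\date{Autonomous unpublished manuscript}

\begin{abstract}
For every complex reductive group $G$ and every regular point of the Hitchin base, we compute the Taylor series of the special K\"ahler metric by a residue recursion on one cameral curve. This extends a theorem of Baraglia and Huang on simply branched $GL_n$ spectral curves. The invariants of higher genus extend over the whole regular locus if and only if $G$ is simply laced. In that case we find $F_1$ in closed form and prove that the free energies $F_g$, $g\ge2$, are the unique homogeneous solution of the holomorphic anomaly equation with a conifold gap.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Away from its singular fibres, a complex integrable system induces a special K\"ahler metric on its base \cite{Freed}. For the Hitchin system of $GL_n$, Baraglia and Huang \cite{BH} expressed the Taylor coefficients of this metric as periods of the $g=0$ Eynard-Orantin invariants of a spectral curve, provided the curve is simply branched. They also asked for a geometric interpretation of the invariants with $g>0$. In this paper we remove the restrictions on the group and on the branching, and we give an answer to their question for simply laced groups.

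Let $\Sigma$ be a compact Riemann surface of genus $g_\Sigma\ge2$ with canonical bundle $K$. Let $G$ be a connected complex reductive group with Cartan subalgebra $\ft$, roots $R$ and Weyl group $W$. Choose homogeneous generators $P=(P_1,\dots,P_r)$ of $\C[\ft]^W$, of degrees $d_j$. The Hitchin base \cite{Hit} is
\[
\cB=H^0(\Sigma,\cK),\qquad \cK=\bigoplus_j K^{d_j},\qquad N=\dim\cB .
\]
The {\em cameral curve} of $u\in\cB$ is the preimage of $u$ under $P:K\otimes\ft\to\cK$. Its normalisation $S_u$ carries a tautological $\ft$-valued $1$-form $\theta$. The {\em regular locus} $\Breg$ consists of the $u$ for which the cameral curve is reduced and the Prym variety of $S_u$ has the full dimension $N$. For $GL_n$ it is the locus of smooth spectral curves. It contains the dense open set $\Bs$ where the discriminant of $u$ has simple zeros. In general $\Breg\setminus\Bs$ is a non-empty hypersurface in $\Breg$.

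A symplectic basis $a_i,b_i$ of $\ft$-valued cycles gives special coordinates and a period matrix on $\Breg$:
\[
z^i=\oint_{a_i}\theta,\qquad w_i=\oint_{b_i}\theta,\qquad \tau_{ij}=\partial_jw_i,\qquad \partial_j=\frac{\partial}{\partial z^j}.
\]
For a real basis, the special K\"ahler metric is ${\rm Im}(\tau_{ij})\,dz^id\overline z^j$.

\subsection{Topological recursion for cameral curves}

In \S\ref{sec:taylor} we attach multidifferentials $\omega_{0,m}$ to each $u\in\Breg$. They are defined by residues at the branch points of the single curve $S_u$, starting from $\theta$ and a Bergman kernel.

\begin{theorem}\label{thm:A}
For every $G$, every $u\in\Breg$ and every $m\ge3$, we have
\[
\partial_{i_1}\cdots\partial_{i_{m-2}}\tau_{i_{m-1}i_m}(u)=\frac{1}{(2\pi i)^{m-1}}\oint_{b_{i_1}}\cdots\oint_{b_{i_m}}\omega_{0,m}.
\]
\end{theorem}

For $GL_n$ and simple branching, $(-1)^m\omega_{0,m}$ is the invariant $W^{(0)}_m$ of \cite{BH} and we recover their theorem. That theorem has been extended to meromorphic and twisted Higgs bundles \cite{BK,MR}, and to curves with simple tangencies to a foliation of a symplectic surface \cite{CNST}. For $GL_n$, higher ramification can also be approached through the Bouchard-Eynard recursion \cite{BE} and the limit theorems of \cite{BBCKS}. For general $G$, the earlier results known to us concern the Donagi-Markman cubic, that is $m=3$, over $\Bs$ \cite{Bal,HHP,BD1}. Our recursion is modelled on that of \cite{BE}. A recursion on a Weyl group cover was used by Milanov for simple singularities \cite{Mil2}.

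\subsection{On the invariants of higher genus}

Over $\Bs$ the recursion produces $\omega_{g,n}$ for all $g$. The next theorem determines when these are defined on the whole regular locus.

\begin{theorem}\label{thm:B}
For every $G$, the $\omega_{g,n}$ are symmetric and satisfy
\[
\partial_i\,\omega_{g,n}=\frac1{2\pi i}\oint_{b_i}\omega_{g,n+1}
\]
on $\Bs$. If $G$ is simply laced, every $\omega_{g,n}$ extends holomorphically to $\Breg$. If $G$ is not simply laced, then $\omega_{1,1}$ does not.
\end{theorem}

The extension argument follows Milanov's strategy for the ancestor potential of a singularity \cite{Mil1}. Its failure for the other groups parallels the singularities of the $G$-function found by Strachan \cite{Str}.

The $b$-periods of the $\omega_{g,n}$ are, up to powers of $2\pi i$, the derivatives of the {\em free energies} $F_g$. These are functions of $u$ and of the {\em polarisation} $\Lambda$, the complex span of the $a$-cycles. At a general point of a hypersurface in $\cB\setminus\Breg$, the cameral curve has nodes over $k$ points of $\Sigma$. They have vanishing periods $t_1,\dots,t_k$, normalised in \eqref{equ:t}. Let $\Delta$ be the polynomial on $\cB$ whose divisor is the sum of these hypersurfaces, each with its multiplicity $k$.

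\begin{theorem}\label{thm:C}
Let $G$ be simply laced and let $u^j$ be linear coordinates on $\cB$. Then, up to a constant,
\begin{equation}\label{equ:F1}
F_1=-\frac12\log\det\left(\frac{\partial z^i}{\partial u^j}\right)-\frac1{12}\log\Delta .
\end{equation}
Moreover, $(F_g)_{g\ge2}$ is the unique sequence of holomorphic functions of $u\in\Breg$ and $\Lambda$ with the following properties.
\begin{itemize}
\item[(1)] {\em Homogeneity:} $z^i\partial_iF_g=(2-2g)F_g$.
\item[(2)] {\em Anomaly equation:} if $\Lambda$ moves with velocity $\dot a_i=-\kappa^{ij}b_j/2\pi i$, where $\kappa$ is symmetric, then
\[
\dot F_g=\frac12\kappa^{ij}\Big(\partial_i\partial_jF_{g-1}+\sum_{h=1}^{g-1}\partial_iF_h\,\partial_jF_{g-h}\Big).
\]
\item[(3)] {\em Gap:} near a general nodal point, if $\Lambda$ is real and contains the vanishing cycles, then
\[
F_g-\frac{\mathsf B_{2g}}{2g(2g-2)}\sum_{j=1}^k t_j^{2-2g}
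\]
extends holomorphically. Here $\mathsf B_{2g}$ is the Bernoulli number.
\end{itemize}
\end{theorem}

If $g_\Sigma\ge3$, then $k=1$ and $\pm t_1$ can be read off from the monodromy (Remark \ref{rem:PL}). The three conditions then involve only the special K\"ahler geometry of $\Breg\subset\cB$ and its scaling action. Thus this geometry determines the periods of the invariants in every genus. We do not address the further question in \cite{BH} about instanton corrections to the hyperk\"ahler metric.

The anomaly equation originates in \cite{BCOV} and was derived for scalar spectral curves in \cite{EO,EMO}. The idea of fixing its solutions by a gap is due to Huang and Klemm \cite{HK}. Gap theorems for the scalar recursion were proved by Chen, Chen, Fang and Zong \cite{CCFZ1,CCFZ2,CCFZ3}; in our setting homogeneity allows a short direct proof. Formulas of the shape \eqref{equ:F1} are familiar in Seiberg-Witten theory \cite{MW,HK}. What Theorem \ref{thm:C} adds is existence and uniqueness on the entire Hitchin base, in every simply laced type and rank.

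\subsection{Summary of the paper}

In \S\ref{sec:sk} we describe the geometry of $\Breg$ and prove the gluing lemma on which all later arguments rest. In \S\ref{sec:taylor} we prove Theorem \ref{thm:A}. In \S\ref{sec:higher} we prove Theorem \ref{thm:B} and the anomaly equation. In \S\ref{sec:disc} we study the nodal degenerations and prove Theorem \ref{thm:C}.

\section{Special K\"ahler geometry of the Hitchin base}\label{sec:sk}

\subsection{Review of cameral curves}

Fix a $W$-invariant symmetric bilinear form $(\,,)$ on $\ft$, positive definite on the real span of the cocharacters. Let $C\in\ft\otimes\ft$ be its inverse. The product of the roots is an invariant polynomial, and its value on $u$ is a section $\disc(u)$ of $K^{|R|}$. We assume $\disc(u)\ne0$ and call its zero set $Z(u)$ the set of {\em branch points}.

Over $\Sigma\setminus Z(u)$, the curve $S_u$ is a principal $W$-bundle. Let $\T$ be the associated flat bundle with fibre $\ft$. Sections of $K\otimes\T$ are equivariant $\ft$-valued $1$-forms on $S_u$. We call a section holomorphic, meromorphic or residue-free at a branch point if the form on $S_u$ is so. The holomorphic sections form a vector bundle $E_u$ on $\Sigma$. We have $\theta\in H^0(E_u)$ and $P(\theta)=u$.

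Near $c\in Z(u)$, write $\theta=y\,dx$ in a coordinate $x$ centred at $c$. Choose a point of $S_u$ over $c$ and let $y_0$ be the value of $y$ there. The stabiliser $W_c$ of $y_0$ is a parabolic subgroup containing the local monodromy $w$. Let $P^c$ be homogeneous generators of $\C[\ft]^{W_c}$. Near $y_0$ we have
\begin{equation}\label{equ:etale}
P=\chi\circ P^c,\qquad \chi\text{ a local biholomorphism}.
\end{equation}
Hence, on a fixed disc about $c$ and for all $u'$ near $u$, the structure group of $\T$ reduces to $W_c$ and $P^c(y)$ is holomorphic in $(x,u')$.

\begin{lemma}\label{lem:delta}
The derivative $dP_\theta$ is a holomorphic map $E_u\to\cK$. Its determinant vanishes at $c$ to order
\[
\delta_c=\tfrac12\left({\rm ord}_c\disc(u)-\codim\ft^w\right).
\]
If $\delta_c=0$, then $\ft^w=\ft^{W_c}$.
\end{lemma}
\begin{proof}
If $\eta$ is a local section of $E_u$, then $(dP_j)_y(\eta)$ is an invariant holomorphic $1$-form on $S_u$, so it is holomorphic on $\Sigma$. The bundle $E_u$ has a frame $x^{\mu_l-1}v_l\,dx$, where the $v_l$ are eigenvectors of $w$ and $0<\mu_l\le1$. As $w$ is real, $\sum(1-\mu_l)=\frac12\codim\ft^w$. The Jacobian of $P$ is a non-zero multiple of the product of the positive roots. This gives the order.

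If $\ft^w\ne\ft^{W_c}$, choose a non-zero $v\in\ft^w$ orthogonal to $\ft^{W_c}$. Then $v\,dx$ belongs to a frame of $E_u$. But $dP_{y_0}(v)=0$, since the gradients of the $P_j$ at $y_0$ are fixed by $W_c$. So $\delta_c>0$.
\end{proof}

\subsection{The regular locus}

The number $\delta_c$ is the local $\delta$-invariant of \cite{Ngo}. Since $\cK$ is globally generated, Lemma \ref{lem:delta} shows that the following are equivalent: $\dim H^0(E_u)=N$; the map $dP_\theta$ is an isomorphism; all $\delta_c$ vanish. The first is the condition defining $\Breg$.

When a branch point splits under deformation, the orders of the discriminant add and the monodromies multiply. So $\sum\delta_c$ cannot increase, and $\Breg$ is open. At a simple zero of the discriminant, $\delta_c=0$ and $W_c$ has rank one. Thus $\Bs\subset\Breg$, and $\Bs$ is dense by Bertini's theorem.

A {\em node} is a double zero $c$ of $\disc(u)$ with $W_c$ of rank one. We call $u$ {\em nodal} if it has a node and every multiple zero of $\disc(u)$ is a node.

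\begin{lemma}\label{lem:generic}
Outside an algebraic subset of $\cB$ of codimension at least two, every point is either nodal, or regular with all $W_c$ of rank at most two. If $g_\Sigma\ge3$, we may also assume that there is at most one node. Every parabolic subgroup of rank two occurs as $W_c$ for some regular point.
\end{lemma}
\begin{proof}
The base is a product over the centre and the simple factors. Having a branch point in a given finite set is a proper condition on each factor. So it suffices to treat simple $G$, for which one $d_j$ equals $2$ and the others are larger.

Suppose $W_c$ has rank two. In type $A_1\times A_1$, we have $\delta_c=0$ if both quadratic invariants have simple zeros. Otherwise $W_c$ is dihedral of order $2m\ge6$. In orthonormal coordinates on its plane, its invariants are
\begin{equation}\label{equ:dihedral}
f_2=y_1^2+y_2^2,\qquad f_m=\tfrac12\big((y_1+iy_2)^m+(y_1-iy_2)^m\big),
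\end{equation}
and the discriminant is a unit times $f_m^2-f_2^m$. If $f_m$ has a simple zero, the discriminant has a double zero and $w$ is a rotation of order $m$, so $\delta_c=0$. Conversely, $\delta_c=0$ forces a simple zero of $f_m$.

Each event to be excluded is therefore a condition on the restriction of $u$ to a divisor $A$:
\[
\begin{array}{l|c|c}
\text{event}&A&\text{codimension in }\cK|_A\\ \hline
\text{rank}\ge3\text{ at }c&c&\ge3\\
\text{rank }2\text{ at }c\text{, without these simple zeros}&2c&\ge3\\
\text{rank }1\text{ and }{\rm ord}_c\disc\ge3&3c&\ge3\\
\text{a node at }c\text{ and rank }2\text{ at }c'&2c+c'&\ge4\\
\text{nodes at }c\text{ and }c'\text{ (for }g_\Sigma\ge3)&2c+2c'&\ge4
\end{array}
\]
In each row the codimension exceeds the number of parameters of $A$ by at least two. The cokernel of $\cB\to\cK|_A$ is dual to $\bigoplus H^0(K^{1-d_j}(A))$. In the cases listed, it vanishes unless $A$ contains a canonical divisor, and then it has dimension one. Such $A$ form a proper subfamily, so the loss of one condition is offset by the loss of one parameter. This proves the first two claims.

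The pairs $(u,c)$ with $\delta_c=0$ and $W_c$ a given subgroup of rank two form a non-empty variety of dimension $N-1$. It maps to $\cB$ with finite fibres, so its image is not contained in the exceptional set.
\end{proof}

\subsection{Periods and the Bergman kernel}

The space $V_u=H^1(S_u,\ft)^W$ has a real structure, the symplectic form $\int_\Sigma(\alpha\wedge\alpha')$, and a Hodge decomposition with $(1,0)$-part $H^0(E_u)$. Let $\Sigma^\circ$ be the complement of small closed discs about $Z(u)$. By a {\em cycle} we mean a class in $H_1(\Sigma^\circ,\T)$. Cycles surject onto $V_u^*$, and the kernel is spanned by the boundary circles with coefficients in $\ft^w$.

For $u'$ near $u$, the flat bundle $\T|_{\Sigma^\circ}$ does not change. We always take derivatives in $u$ at fixed points of $\Sigma^\circ$. Let $u\in\Breg$. As $\ft^w=\ft^{W_c}$, the boundary circles are still trivial in $V_{u'}^*$. We obtain a map $V_u^*\to V_{u'}^*$, which preserves intersection numbers and so is an isomorphism. This is the Gauss-Manin connection. Differentiating $P(\theta)=u$ gives (cf.\ \cite{BD2})
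\begin{equation}\label{equ:dtheta}
\partial_X\theta=dP_\theta^{-1}(X),\qquad X\in\cB .
\end{equation}

\begin{definition}
Suppose only that $\disc(u)\ne0$. Cycles $a_1,\dots,a_N$ with zero intersection numbers are {\em admissible at $u$} if $X\mapsto\big(\oint_{a_i}dP_\theta^{-1}X\big)_i$ is an isomorphism $\cB\to\C^N$. If $u\in\Breg$, their span $\Lambda\subset V_u^*$ is a {\em polarisation}.
\end{definition}

By \eqref{equ:dtheta}, admissibility means that the $z^i$ are local coordinates. For $u\in\Breg$, the polarisations are the Lagrangians transverse to the annihilator of $H^0(E_u)$. They form an affine space, which contains every real Lagrangian. Complete the $a_i$ to a symplectic basis and put $\beta_i=b_i/2\pi i$. Then $\omega_i=\partial_i\theta$ is the basis of $H^0(E_u)$ dual to the $a_i$, and $\tau_{ij}=\oint_{b_i}\omega_j$. Over $\Bs$ this is the usual special K\"ahler structure of the Hitchin system \cite{HHP}.

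The Riemann bilinear relation on $S_u$, divided by $|W|$, states that for residue-free meromorphic sections
\begin{equation}\label{equ:bilinear}
\sum_i\Big(\oint_{a_i}\eta\oint_{\beta_i}\eta'-\oint_{\beta_i}\eta\oint_{a_i}\eta'\Big)=\sum\Res\Big(\int\eta,\ \eta'\Big).
\end{equation}
Here $\int\eta$ is a local equivariant primitive. The pairing is a $1$-form on $\Sigma$, and its residues are taken on $\Sigma$.

The {\em Bergman kernel} $B(p,q)$ is the section of $(K\otimes\T)^{\boxtimes2}$ obtained as follows. Take a fundamental bidifferential of $S_u$ tensored with $C/|W|$, and sum over $W\times W$. Then subtract a holomorphic term so that the $a$-periods in $p$ vanish. For $q\notin Z(u)$, the only pole of $B(\cdot,q)$ is at $q$, with principal part $C\,dx\,dx'/(x-x')^2$. By \eqref{equ:bilinear}, $B$ is symmetric and $\oint_{\beta_i}B=\omega_i$.

\subsection{On deformations of cameral curves}

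We compare nearby curves outside fixed discs, an idea taken from \cite{KS,CNST}. Fix $u_0$ with $\disc(u_0)\ne0$ and cycles $a_i$ admissible at $u_0$. Choose disjoint discs $D_c$ whose centres include $Z(u_0)$. Let $\Sigma^\circ$ be the complement of smaller concentric closed discs, and put $A_c=D_c\cap\Sigma^\circ$.

\begin{lemma}[Gluing]\label{lem:glue}
Let $u$ be near $u_0$. Let $\rho_c$ be holomorphic sections of $K\otimes\T$ on the annuli $A_c$, such that $\sum_c\oint P_j(\rho_c)=0$ whenever $d_j=1$.
\begin{itemize}
\item[(1)] There is a unique holomorphic section $\eta$ on $\Sigma^\circ$ with zero $a$-periods such that each $dP_\theta(\eta+\rho_c)$ extends holomorphically to $D_c$.
\item[(2)] If the $\rho_c$ and $a_i$ depend holomorphically on $u$ and other parameters, so does $\eta$.
\item[(3)] If $u=u_0\in\Breg$ and each $\rho_c$ is meromorphic on $D_c$, with at most a residue-free pole at $c$, then $\eta+\rho_c$ is holomorphic at $c$ and
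\begin{equation}\label{equ:res}
\eta(p)=-\sum_c\Res_{q\to c}\Big(\int_c^qB(p,\cdot),\ \rho_c(q)\Big).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
The sections $dP_\theta(\rho_c)$ define a class in $H^1(\Sigma,\cK)$. Only the summands with $d_j=1$ have cohomology, and there the class vanishes by hypothesis. So there is $\sigma\in H^0(\Sigma^\circ,\cK)$ such that each $\sigma+dP_\theta(\rho_c)$ extends. It is unique modulo $\cB$. Normalised by $N$ fixed linear conditions, it is a continuous linear function of the cocycle, by the open mapping theorem. The solutions of the extension problem are $dP_\theta^{-1}(\sigma+X)$ with $X\in\cB$. By admissibility, the period conditions are an invertible linear system for $X$. This proves (1) and (2).

In (3), $\eta+\rho_c$ is holomorphic because $dP_\theta:E_u\to\cK$ is an isomorphism. Apply \eqref{equ:bilinear} to $B(p,\cdot)$ and $\eta$. The left side vanishes, the residue at $p$ is $-\eta(p)$, and at $c$ we may replace $\eta$ by $-\rho_c$.
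\end{proof}

By \eqref{equ:etale}, we may use $P^c$ in place of $P$ in condition (1). We say that a family of $n$-differentials is {\em holomorphic at $u_0$} if it extends holomorphically to a neighbourhood of $\{u_0\}\times(\Sigma\setminus Z(u_0))^n$. This is the meaning of extension in Theorem \ref{thm:B}.

Apart from its fixed diagonal pole, $B$ is holomorphic at $u_0$, even if $u_0\notin\Breg$. To see this, add a disc containing $q$. Apply Lemma \ref{lem:glue} with $\rho=-v\,dx/(x-x(q))^2$ on that disc, where $v\in\ft$, and with $\rho=0$ on the others.

\section{Taylor expansion of the period matrix}\label{sec:taylor}

\subsection{The recursion in genus zero}

Let $u\in\Breg$. Put $\omega_{0,1}=\theta$ and $\omega_{0,2}=B$. For a set $I=\{p_1,\dots,p_n\}$ of $n\ge2$ points outside $Z(u)$, define
\begin{equation}\label{equ:rec0}
\begin{aligned}
\rho_I(q)&=dP_\theta^{-1}\sum_{l\ge2}\ \sum_{\{I_1,\dots,I_l\}}d^lP_\theta\big(\omega_{0,|I_1|+1}(q,I_1),\dots,\omega_{0,|I_l|+1}(q,I_l)\big),\\
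\omega_{0,n+1}(p,I)&=-\sum_{c\in Z(u)}\Res_{q\to c}\Big(\int_c^qB(p,\cdot),\ \rho_I(q)\Big).
\end{aligned}
\end{equation}
The inner sum is over the partitions of $I$ into $l$ non-empty blocks. The derivatives of $P$ act on the tensor factors at $q$. We suppress the factors at the $p_i$, which may be contracted with arbitrary covectors.

Introduce commuting variables $\epsilon_1,\dots,\epsilon_n$ of square zero. Write $\epsilon_J$ for the product indexed by $J\subset I$, and set
\[
\Theta_I=\sum_{J\subset I}\epsilon_J\,\omega_{0,|J|+1}(\cdot,J).
\]

\begin{proposition}\label{prop:loop0}
The section $P(\Theta_I)$ is holomorphic at every branch point. For $n\ge1$, the form $\omega_{0,n+1}(\cdot,I)$ is residue-free and has zero $a$-periods. For $n\ge2$, the family $\omega_{0,n+1}$ is holomorphic at every point of $\Breg$.
\end{proposition}
\begin{proof}
For $n=1$ we have $P(\Theta_I)=u+\epsilon_1dP_\theta B(\cdot,p_1)$, and Lemma \ref{lem:delta} applies. Let $n\ge2$. By Taylor's formula, the coefficient of $\epsilon_I$ in $P(\Theta_I)$ is $dP_\theta(\omega_{0,n+1}+\rho_I)$.

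Let $\Theta'$ be $\Theta_I$ with its top coefficient replaced by $-\rho_I$. By induction $P(\Theta')$ is holomorphic at $c$, and by \eqref{equ:etale} so is $P^c(\Theta'/dx)$. The linear components of $P^c$ show that the projection of $\rho_I$ to $\ft^{W_c}$ is holomorphic. The residue of $\rho_I$ lies in $\ft^w=\ft^{W_c}$, so it vanishes. Lemma \ref{lem:glue}(3) now identifies $\omega_{0,n+1}(\cdot,I)$ with the solution of the gluing problem for $\rho_I$. This proves the first two claims.

For $u'$ near $u$, the form $\omega_{0,n+1}(\cdot,I)$ solves the corresponding gluing problem on the discs chosen for $u$, provided these avoid $I$. The discs may be taken arbitrarily small, so the last claim follows by induction from Lemma \ref{lem:glue}(2).
\end{proof}

\subsection{Derivatives of the periods}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $n=m-1$. Represent the $b$-cycles outside the discs $D_c$. For $J\subset I$, let $\eta_J$ be obtained from $\omega_{0,|J|+1}(\cdot,J)$ by integrating each $p_l\in J$ over $\beta_{i_l}$. Let $\partial_J$ be the product of the corresponding $\partial_{i_l}$. We claim that $\eta_J=\partial_J\theta$. This holds for $|J|\le1$. Both
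\[
P\Big(\sum_J\epsilon_J\eta_J\Big)\qquad\text{and}\qquad P\Big(\sum_J\epsilon_J\partial_J\theta\Big)=\sum_J\epsilon_J\partial_Ju
\]
extend holomorphically over the discs, the first by integrating Proposition \ref{prop:loop0}. If the claim holds for the proper subsets of $J$, the coefficients of $\epsilon_J$ show that $dP_\theta(\eta_J-\partial_J\theta)$ extends. For $|J|\ge2$, both $\eta_J$ and $\partial_J\theta$ have zero $a$-periods. The claim follows from uniqueness in Lemma \ref{lem:glue}. Now integrate $\eta_I=\partial_I\theta$ over $b_{i_m}$.
\end{proof}

\begin{remark}
Taking $m=3$ gives the Donagi-Markman cubic on all of $\Breg$:
\[
\partial_i\tau_{jl}=-2\pi i\sum_c\Res_c\Big(\int\omega_i,\ dP_\theta^{-1}d^2P_\theta(\omega_j,\omega_l)\Big).
\]
\end{remark}

\section{Topological recursion in higher genus}\label{sec:higher}

\subsection{The recursion at simple branch points}\label{sec:rec}

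Let $u\in\Bs$. At a branch point $c$, the group $W_c$ is generated by a reflection $s$. Let $e$ be a unit normal to its mirror. Superscripts $e$ and $\perp$ denote components along and orthogonal to $e$. By $\omega_{0,2}(q,q)$ we mean the value on the diagonal of $B-C\,dx\,dx'/(x-x')^2$. For $2g-1+n>0$, define $\omega_{g,n+1}(p,I)$ by the right side of \eqref{equ:res}, with
\begin{equation}\label{equ:rec}
\rho_c(q)=\frac{e}{2\theta^e(q)}\Big(\omega^{ee}_{g-1,n+2}(q,q,I)+\sideset{}{'}\sum_{h,\,J\subset I}\omega^e_{h,|J|+1}(q,J)\,\omega^e_{g-h,n-|J|+1}(q,I\setminus J)\Big).
\end{equation}
The prime excludes the terms containing $\omega_{0,1}$. This $\rho_c$ is residue-free, since $e\perp\ft^s$. A change of the coordinate $x$ alters it by a holomorphic section, which does not affect the residue.

We compare this with the scalar recursion. Use $q$ also for a coordinate on $S_u$ with $x=q^2$. Write $\overline q=-q$ and $B_0(q,q')=dq\,dq'/(q-q')^2$. Modulo holomorphic terms,
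\begin{equation}\label{equ:Blocal}
B^{ee}\equiv B_0(q,q')-B_0(q,\overline{q}{}'),\qquad B^{e\perp}\equiv0,\qquad B^{\perp\perp}\equiv C^{\perp\perp}\frac{dx\,dx'}{(x-x')^2}.
\end{equation}
On the disjoint union of the $q$-discs, put $\tilde\theta=\theta^e/\sqrt2$ and $\tilde B=\frac12\big(B^{ee}+dx\,dx'/(x-x')^2\big)$. The last term is included only for two points of the same disc. The Eynard-Orantin recursion for these data is
\begin{equation}\label{equ:EO}
\tilde\omega_{g,n+1}(p,I)=\sum\Res_{q\to0}\frac{\int_{\overline q}^q\tilde B(p,\cdot)}{2(\tilde\theta(q)-\tilde\theta(\overline q))}\Big(\tilde\omega_{g-1,n+2}(q,\overline q,I)+\sideset{}{'}\sum\tilde\omega(q,J)\,\tilde\omega(\overline q,I\setminus J)\Big).
\end{equation}
Its output is symmetric whenever the odd part of $\tilde\theta$ has exactly a double zero in each disc and $\tilde B$ is symmetric with only the standard diagonal pole (\cite[Theorem 4.6]{EO}; for local data, \cite[Theorem 3.7]{DOSS}).

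The $e$-components are odd in $q$, and a residue in $q$ is twice the residue in $x$. The even part of $\tilde B(q,p_i)$ does not contribute to \eqref{equ:EO}, and $\tilde B(q,\overline q)=-\frac12\omega_{0,2}^{ee}(q,q)$. Hence induction gives
\begin{equation}\label{equ:compare}
\tilde\omega_{g,n}=2^{-n/2}\omega_{g,n}^{e\cdots e}\qquad(2g-2+n>0).
\end{equation}
By \eqref{equ:rec}, such an $\omega_{g,n}$ is a finite sum of products of $1$-forms, each a Taylor coefficient of $B^e(q,\cdot)$ at a branch point. These forms have zero $a$-periods, and their principal parts are along $e$. So $\omega_{g,n}$ is determined by its components \eqref{equ:compare}, and is symmetric.

For $g=0$, both \eqref{equ:rec0} and \eqref{equ:rec} make $P^c(\Theta_I/dx)$ holomorphic, where $P^c=(y^\perp,(y^e)^2)$. They therefore agree, by Lemma \ref{lem:glue}. By continuity, the $\omega_{0,n}$ are symmetric on all of $\Breg$. For $GL_n$ with the trace form, sections of $K\otimes\T$ are $1$-forms on the spectral curve. The same comparison then gives $\omega_{g,n}=(-1)^nW_n^{(g)}$, since the kernel in \cite{BH} has the opposite sign.

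\subsection{Loop equations}

Set
\[
\omega(J)=\sum_{g\ge0}\hbar^{g-1}\omega_{g,|J|}(J),\qquad M(I)=\sum_{\{J_1,\dots,J_l\}}\omega(J_1)\cdots\omega(J_l),
\]
where the second sum is over all partitions of $I$ and $M(\emptyset)=1$. View a homogeneous polynomial $f$ of degree $d$ on $\ft$ as a symmetric $d$-linear form. Let $M_f(q;I)$ be $f$ applied to $M(q,\dots,q,I)$, with $d$ copies of $q$. Let $L_f(q;I)$ be the part of this sum in which every block contains a copy of $q$. Then
\begin{equation}\label{equ:triangular}
M_f(q;I)=\sum_{J\subset I}L_f(q;J)\,M(I\setminus J).
\end{equation}
Call $2g-1+n$ the {\em level} of $\omega_{g,n}$, so that only $\theta$ has level zero. In a term of $L_f$ of order $\hbar^{g-d}$ with $l\le d$ blocks, the levels add up to $2g+|I|+l-d$. So for $(g,I)\ne(0,\emptyset)$,
\begin{equation}\label{equ:leading}
[\hbar^{g-d}]\,L_f(q;I)=df_\theta\big(\omega_{g,|I|+1}(q,I)\big)+\text{products of terms of lower level}.
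\end{equation}

\begin{lemma}\label{lem:loop}
Let $u\in\Bs$ and let $c$ be a branch point with reflection $s$. If $f$ is $s$-invariant and $d\le3$, then $M_f(q;I)$ and $L_f(q;I)$ are holomorphic sections of $K^d$ near $c$.
\end{lemma}
\begin{proof}
By \eqref{equ:triangular}, the two assertions are equivalent. The polynomial $f$ is a combination of polynomials in $y^\perp$, of $(y^e)^2$, and of $\ell(y^\perp)(y^e)^2$ with $\ell$ linear.

In the first case, use that the $\perp$-components of all the factors are holomorphic in $x$. In the second, the coefficients of $L_f$ are $(\theta^e)^2$, $2\theta^eB^e$ and $2\theta^e(\omega_{g,n+1}+\rho_c)^e$. These are holomorphic, because $\theta^e/dx=O(x^{1/2})$.

In the third case, take the $\ell$-component at $q'$ of $M_{(y^e)^2}(q;I\cup\{q'\})$. By \eqref{equ:Blocal}, it is meromorphic in $(x,x')$ with poles at most along $x=0$. By the second case it has no pole there when $x'\ne0$. So it is holomorphic, and we may set $q'=q$.
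\end{proof}

\subsection{Extension over the regular locus}

\begin{proposition}\label{prop:ext}
Suppose that $\disc(u_0)\ne0$, that the $a_i$ are admissible at $u_0$, and that every $W_c$ has type $A_1$, $A_1\times A_1$ or $A_2$. Then each $\omega_{g,n}$ with $2g-2+n>0$ is holomorphic at $u_0$, jointly in $u$ and the $a_i$.
\end{proposition}
\begin{proof}
The components $f$ of $P^c$ have degree at most three. Let $u\in\Bs$ be near $u_0$, and let $I$ lie outside the discs. All the monodromy in $D_c$ belongs to $W_c$. So $L_f(q;I)$ is single-valued on $D_c$, and holomorphic there by Lemma \ref{lem:loop}.

By \eqref{equ:leading}, $\omega_{g,n+1}(\cdot,I)$ solves a gluing problem in which $\rho_c$ is $(dP^c_\theta)^{-1}$ applied to the terms of lower level. These terms are absent for linear $f$, so the hypothesis of Lemma \ref{lem:glue} holds. By induction on the level, $\rho_c$ extends holomorphically to all $u$ near $u_0$ on a fixed annulus. Lemma \ref{lem:glue}(2) completes the induction.
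\end{proof}

\begin{proposition}\label{prop:iff}
If $G$ is simply laced, each $\omega_{g,n}$ with $2g-2+n>0$ is holomorphic at every point of $\Breg$. Otherwise there is a point of $\Breg$ at which $\omega_{1,1}$ is not holomorphic.
\end{proposition}
\begin{proof}
In the simply laced case, Lemma \ref{lem:generic} shows that Proposition \ref{prop:ext} applies outside codimension two. Hartogs' theorem gives the rest.

In the other case, Lemma \ref{lem:generic} provides $u_0\in\Breg$ with a branch point $c$ of type \eqref{equ:dihedral}, where $m=4$ or $6$. Regard $f_2$ and $f_m$ as functions of $(x,u)$. At $u_0$ both vanish at $x=0$, and $f_m'(0)\neq0$. A nearby $u\in\Bs$ has two branch points $x_\pm$ in $D_c$, at which $f_m=\pm f_2^{m/2}$. Consider the function
\[
H=\Big((df_m)_\theta(\omega_{1,1})+\tfrac12(d^2f_m)_\theta\big(\omega_{0,2}(q,q)\big)\Big)\Big/dx^m
\]
on $D_c\setminus\{x_\pm\}$. If $\omega_{1,1}$ were holomorphic at $u_0$, then $\oint_{\partial D_c}H\,dx$ would be bounded as $u\to u_0$.

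Near $x_\pm$, rotate the coordinates so that $y_2=y^e$ and
\[
\pm f_m=\sum_l(-1)^l\binom m{2l}y_1^{m-2l}y_2^{2l}.
\]
Put $T=\omega_{0,2}^{ee}(q,q)/dx^2$. By \eqref{equ:Blocal}, its leading term is $\frac18(x-x_\pm)^{-2}$. By Lemma \ref{lem:loop}, $2y_2\,\omega^e_{1,1}/dx+T$ is holomorphic. Hence the monomial $y_1^{m-2l}y_2^{2l}$ contributes $2l(l-1)y_1^{m-2l}y_2^{2l-2}T$, modulo holomorphic terms. Only $l=2$ gives a pole. Using $\pm f_m-f_2^{m/2}=-\frac{m^2}2y_1^{m-2}y_2^2+O(y_2^4)$, we find
\[
\Res_{x_\pm}H\,dx=-\frac1{m^2}\binom m4\,\frac{(f_m\mp f_2^{m/2})'}{f_2}(x_\pm).
\]
As $u\to u_0$, both numerators tend to $f_m'(0)$ and both denominators tend to zero. The ratio of the denominators tends to $1$, since $x_+-x_-=O(\max|f_2(x_\pm)|^{m/2})$. So the sum of the two residues is unbounded.
\end{proof}

\subsection{Variational formulas}

Fix $u\in\Bs$. A {\em variation} $\delta$ assigns to each $(g,n)$ a symmetric holomorphic section $\delta\omega_{g,n}$ on $(\Sigma^\circ)^n$, and acts on products by the Leibniz rule. Call it {\em compatible} if $\delta L_f(q;I)$ extends holomorphically over $D_c$, for every $c$, every component $f$ of $P^c$ and every $I$ outside the discs. By \eqref{equ:triangular}, we may equally use $M_f$. Induction on the level, using \eqref{equ:leading} and uniqueness in Lemma \ref{lem:glue}, gives the following.

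\begin{lemma}\label{lem:rigid}
Two compatible variations are equal if they agree on $\theta$ and their values have the same $a$-periods in the first variable.\qed
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Only the variational formula remains. The variation $\partial_i$ is compatible, since $L_f$ extends over $D_c$ for all nearby $u$. The variation $\omega_{g,n}\mapsto\oint_{\beta_i}\omega_{g,n+1}$ is compatible, since it sends $L_f(q;I)$ to $\oint_{p\in\beta_i}L_f(q;I\cup\{p\})$. Both send $\theta$ to $\omega_i$, and all their other values have zero $a$-periods. Apply Lemma \ref{lem:rigid}.
\end{proof}

For $g\ge1$, define a $1$-form $\varphi_g$ on $\Bs$, depending on $\Lambda$, by
\begin{equation}\label{equ:phi}
\varphi_g(X)=\sum_c\Res_c\Big(\int\partial_X\theta,\ \omega_{g,1}\Big).
\end{equation}
By \eqref{equ:bilinear}, $\varphi_g(\partial_i)=\oint_{\beta_i}\omega_{g,1}$. So $\varphi_g$ is closed, by Theorem \ref{thm:B}. Let $\xi=z^i\partial_i$ generate the action of $\C^*$ on $\cB$ with weights $d_j$. This action rescales $\theta$ and preserves $B$. It follows that $\omega_{g,n}$ has weight $2-2g-n$ and $\varphi_g$ has weight $2-2g$. For $g\ge2$, the free energy is
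\[
F_g=\frac{\varphi_g(\xi)}{2-2g}=\frac1{2-2g}\sum_c\Res_c\Big(\int\theta,\ \omega_{g,1}\Big).
\]
Cartan's formula gives $dF_g=\varphi_g$. We define $F_1$ and $F_0$ locally, up to constants, by $dF_1=\varphi_1$ and $\partial_iF_0=w_i/2\pi i$.

\begin{proposition}\label{prop:anomaly}
Let $G$ be arbitrary. If $\dot a_i=-\kappa^{ij}\beta_j$ with $\kappa$ constant and symmetric, then on $\Bs$, for $g\ge1$,
\begin{equation}\label{equ:anomaly}
\dot\varphi_g=\frac12\kappa^{ij}\,d\Big(\partial_i\partial_jF_{g-1}+\sum_{h=1}^{g-1}\partial_iF_h\,\partial_jF_{g-h}\Big).
\end{equation}
For $g\ge2$, condition (2) of Theorem \ref{thm:C} holds on $\Bs$.
\end{proposition}
\begin{proof}
Let $F=\sum_{g\ge1}\hbar^{g-1}F_g$ and $\mathcal L=\frac\hbar2\kappa^{ij}\big(\partial_i\partial_j+2(\partial_iF)\partial_j\big)$. Define a variation by
\[
\delta\omega(I)=\mathcal L\omega(I)+\frac\hbar2\kappa^{ij}\sum_{\emptyset\ne J\subsetneq I}\partial_i\omega(J)\,\partial_j\omega(I\setminus J).
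\]
The Leibniz rule gives $\delta M_f=\mathcal LM_f$, so $\delta$ is compatible. The derivative with respect to $\Lambda$ is also compatible, and both variations vanish on $\theta$.

Let $(g,n)\ne(0,0)$. Differentiating $\oint_{a_i}\omega_{g,n+1}=0$ gives
\[
\oint_{a_i}\dot\omega_{g,n+1}=\kappa^{ij}\partial_j\omega_{g,n},
\]
where $\omega_{g,0}=F_g$. The form $\delta\omega_{g,n+1}$ has the same periods, because only the terms with the first variable in a factor $\partial_i\theta=\omega_i$ contribute. By Lemma \ref{lem:rigid}, the two variations agree. In particular,
\[
\dot\omega_{g,1}=\frac12\kappa^{ij}\Big(\partial_i\partial_j\omega_{g-1,1}+2\sum_{h=1}^g\partial_iF_h\,\partial_j\omega_{g-h,1}\Big).
\]
Substitute this into \eqref{equ:phi} with $X=\partial_l$. The term $h=g$ is holomorphic and gives no residue. The other terms have zero $a$-periods, so by \eqref{equ:bilinear} they contribute their $\beta_l$-periods. This proves \eqref{equ:anomaly}. The bracket in \eqref{equ:anomaly} has weight $2-2g$, so contraction with $\xi$ gives the last claim.
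\end{proof}

\section{Free energies and the discriminant}\label{sec:disc}

\subsection{Nodal cameral curves}

Let $u_0$ be nodal, with nodes $c_1,\dots,c_k$. Apply Weierstrass preparation to $(y^e)^2$ near $(c_j,u_0)$. After an affine change of $x$ depending on $u$, we obtain
\[
\theta^e=\sqrt2\,h(x,u)\sqrt{x^2/4-\varepsilon_j(u)}\,dx,\qquad h(0,u_0)=1,\quad\varepsilon_j(u_0)=0,
\]
where the root is close to $x/2$ on $A_{c_j}$. Since $\cK$ is globally generated, $d\varepsilon_j\ne0$. The {\em vanishing cycle} $\nu_j$ is a clockwise circle in $A_{c_j}$ with coefficient $e$. Put
\begin{equation}\label{equ:t}
t_j=\frac1{2\pi i\sqrt2}\oint_{\nu_j}\theta .
\end{equation}
Expanding the root shows that $t_j/\varepsilon_j$ is holomorphic and equals $1$ at $u_0$.

The closure $\cD$ of the set of nodal points is thus a hypersurface. Near $u_0$ it is given by $\prod t_j=0$, and its complement there lies in $\Bs$. We call $u_0$ {\em general} if it is a smooth point of $\cD$.

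\begin{lemma}\label{lem:frame}
Let $u_0$ be a general nodal point. Then $\dim V_{u_0}=2N-2$. Let $a_i,b_i$, $2\le i\le N$, be cycles forming a real symplectic basis of $V_{u_0}^*$, and let $a_1=\nu_1/(2\pi i\sqrt2)$. Then $a_1,\dots,a_N$ are admissible at $u_0$. For nearby regular $u$, we have $\nu_j=\lambda_j\nu_1$ in $V_u^*$, with non-zero constants $\lambda_j$.
\end{lemma}
\begin{proof}
At $u_0$, the section $dP_\theta^{-1}X$ is holomorphic except for simple poles at the nodes. Its residue at $c_j$ is a fixed non-zero multiple of $dt_j(X)\,e$. As $\cD$ is smooth at $u_0$, the $dt_j$ are proportional there. Hence $\dim H^0(E_{u_0})=N-1$. If all the $a$-periods of $dP_\theta^{-1}X$ vanish, then it is holomorphic, and so is zero. This proves admissibility.

The cycle $\nu_j$ has zero intersection with $a_1,\dots,a_N,b_2,\dots,b_N$, so in $V_u^*$ it is a multiple of $\nu_1$. The multiple is locally constant and equals $t_j/t_1$.
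\end{proof}

Every real polarisation containing $\nu_1$ arises in this way, since $\nu_1^\perp/\nu_1\cong V_{u_0}^*$. We write $t=t_1=z^1$.

\begin{remark}\label{rem:PL}
Suppose $k=1$. A loop around $\cD$ exchanges the two branch points near $c_1$, and lifts to a Dehn twist of the local double cover. It acts on $V_u^*$ by $\gamma\mapsto\gamma\pm\frac12(\gamma\cdot\nu_1)\nu_1$. This determines the real class $\nu_1$, and hence $t$, up to sign. By Lemma \ref{lem:generic}, this is the general situation when $g_\Sigma\ge3$.
\end{remark}

\subsection{The conifold gap}

We use one known computation. Apply \eqref{equ:EO} to the Weber curve, given by
\[
x=\zeta+\zeta^{-1},\qquad \theta^{\rm Web}=\tfrac12(\zeta-\zeta^{-1})\,dx,\qquad B^{\rm Web}=B_0(\zeta,\zeta'),
\]
with ramification points $\zeta=\pm1$. For $g\ge2$, its free energy is $\mathsf B_{2g}/(2g(2g-2))$ \cite[Theorem 4.9]{IKT}. One step of the recursion gives $\omega^{\rm Web}_{1,1}=-\zeta^3d\zeta/(\zeta^2-1)^4$.

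\begin{proposition}\label{prop:gap}
Let $G$ be arbitrary, let $u_0$ be a general nodal point, and take the cycles of Lemma \ref{lem:frame}. Then $\varphi_1+\frac k{12}\frac{dt}t$ extends holomorphically to $u_0$, and condition (3) of Theorem \ref{thm:C} holds.
\end{proposition}
\begin{proof}
We first find the shape of the polar part. The form $\varphi_g$ depends only on $\Lambda$, so it is single-valued on $t\ne0$. For $i\ge2$, the cycle $b_i$ lies in $\Sigma^\circ$. Hence $\varphi_g(\partial_i)=\oint_{\beta_i}\omega_{g,1}$ is holomorphic at $u_0$, by Proposition \ref{prop:ext}. Since $\varphi_g$ is closed, the coefficients of the negative powers of $t$ in the Laurent series of $\varphi_g(\partial_1)$ do not depend on $z^2,\dots,z^N$. This function has weight $1-2g$, so only one such coefficient can be non-zero:
\begin{equation}\label{equ:polar}
\varphi_g=\gamma_g\,t^{1-2g}dt+\text{a holomorphic form},\qquad\gamma_g\in\C .
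\end{equation}

To find $\gamma_g$, let $u\to u_0$ along a ray in the $t$-axis. Parametrise the double cover of $D_{c_j}$, the $j$-th {\em neck}, by $x=\sqrt{\varepsilon_j}(\zeta+\zeta^{-1})$. Then $\theta^e/t\to\sqrt2\lambda_j\theta^{\rm Web}$, locally uniformly for $\zeta\in\C^*$.

Suppose that a holomorphic form on a neck has zero period, and that its ratio to $d\zeta/\zeta$ is uniformly bounded on the two boundary circles. Cauchy's estimates for the Laurent coefficients show that it is $O(|t|^{1/2})$ on compact subsets of $\C^*$. Now $B$ is holomorphic at $u_0$ and has zero period on each $\nu_j$. For two points of one neck, the difference
\[
B^{ee}(\zeta,\zeta')-B_0(\zeta,\zeta')+B_0(\zeta,1/\zeta')
\]
is holomorphic and has zero periods. It is bounded on the boundary circles, as one sees in the coordinate $\sqrt{\varepsilon_j}\,\zeta$ and by oddness under $\zeta\mapsto1/\zeta$. So it tends to zero. In the same way, the $e$-component of $B$ at a point of a neck tends to zero if the other point lies on another neck or stays away from the nodes.

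The forms $t^{2g-2+n}\omega_{g,n}$ satisfy \eqref{equ:rec} with $\theta/t$ in place of $\theta$. Place each argument either in a compact subset of $\Sigma\setminus Z(u_0)$, or on a neck with $\zeta\neq\pm1$, where we take the $e$-component. We claim that for $2g-2+n>0$ these forms converge locally uniformly. The limit is
\[
2^{n/2}\lambda_j^{2-2g-n}\omega^{\rm Web}_{g,n}
\]
if all arguments lie on the $j$-th neck, and zero otherwise.

We argue by induction, writing the residues as integrals over fixed circles. A residue at a simple branch point of $u_0$ carries a factor $t$ from the kernel, and so tends to zero. Consider a residue on the $j$-th neck. If the first argument lies elsewhere, the kernel tends to zero. If another argument lies elsewhere, each term of the bracket has a factor tending to zero. What remains is, by \eqref{equ:compare}, the recursion for the Weber curve with $1$-form $\lambda_j\theta^{\rm Web}$. This proves the claim.

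For $g\ge2$, it follows that
\[
t^{2g-2}F_g\longrightarrow\frac{\mathsf B_{2g}}{2g(2g-2)}\sum_j\lambda_j^{2-2g}.
\]
Together with \eqref{equ:polar}, this is condition (3). For $g=1$, the estimate above gives $(\partial_1\theta)^e\to-\sqrt2\lambda_j\,d\zeta/\zeta$ on the $j$-th neck. So by \eqref{equ:phi},
\[
\gamma_1=k\sum_{\pm}\Res_{\zeta\to\pm1}\frac{\zeta^3\log\zeta}{(\zeta^2-1)^4}\,d\zeta=-\frac k{12}.\qedhere
\]
\end{proof}

\subsection{Characterisation of the free energies}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:iff}, the forms $\varphi_g=\big(\oint_{\beta_i}\omega_{g,1}\big)dz^i$ extend holomorphically to all $u\in\Breg$ and all $\Lambda$. So do the functions $F_g$ for $g\ge2$. Homogeneity and Proposition \ref{prop:anomaly} persist by continuity, and Proposition \ref{prop:gap} gives the gap.

By Lemma \ref{lem:generic}, the regular points and the general nodal points cover $\cB$ outside codimension two. So a holomorphic function or form on $\Breg$ which extends across the general nodal points extends to $\cB$. The weights of $\xi$ on $\cB$ are positive. By Taylor expansion at the origin, $\cB$ has no non-zero holomorphic function of negative weight and no non-zero holomorphic $1$-form of weight zero.

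Consider
\[
\psi=\varphi_1+\frac12\,d\log\det\left(\frac{\partial z^i}{\partial u^j}\right)+\frac1{12}\,d\log\Delta .
\]
If $\dot a_i=-\kappa^{ij}\beta_j$, then $\dot z^i=-\kappa^{ij}\partial_jF_0$. The logarithm of the determinant therefore changes at the rate $-\kappa^{ij}\partial_i\partial_jF_0$. By \eqref{equ:anomaly} with $g=1$, we get $\dot\psi=0$. The space of polarisations is connected, so $\psi$ is a globally defined holomorphic form on $\Breg$. It extends across the general nodal points, by Lemma \ref{lem:frame} and Proposition \ref{prop:gap}. It has weight zero, so it vanishes. This proves \eqref{equ:F1}.

Finally, let $(F_g')_{g\ge2}$ be another sequence satisfying (1)--(3), with $F'_1=F_1$. Suppose $F'_h=F_h$ for $h<g$. By (2), the difference $F_g'-F_g$ does not depend on $\Lambda$, so it is a holomorphic function on $\Breg$. By (3), it extends across the general nodal points. By (1), it has weight $2-2g<0$. Hence $F_g'=F_g$.
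\end{proof}

\begin{remark}
We close with a check on \eqref{equ:F1}. By \eqref{equ:rec}, each of the $|R|(2g_\Sigma-2)$ simple branch points contributes $-1/24$ to $\varphi_1(\xi)$. Applying $\xi$ to \eqref{equ:F1} therefore gives the weighted degree of $\Delta$:
\[
\deg\Delta=(g_\Sigma-1)\Big(|R|+6\sum_j(d_j-1)(2d_j-1)\Big).
\]
For $GL_n$ this is $2n(n-1)(2n+1)(g_\Sigma-1)$; compare the study of this divisor in \cite{KZ}. For $SL_2$ it is $20(g_\Sigma-1)$, so $\Delta$ has ordinary degree $10(g_\Sigma-1)$ on $H^0(\Sigma,K^2)$. This agrees with the Riemann-Hurwitz count of double zeros in a general pencil of quadratic differentials.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Bal}D. Balduzzi, Donagi-Markman cubic for Hitchin systems. {\em Math. Res. Lett.} {\bf 13} (2006), 923-933.
\bibitem{BH}D. Baraglia, Z. Huang, Special K\"ahler geometry of the Hitchin system and topological recursion. {\em Adv. Theor. Math. Phys.} {\bf 23} (2019), 1981-2024.
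\bibitem{BCOV}M. Bershadsky, S. Cecotti, H. Ooguri, C. Vafa, Kodaira-Spencer theory of gravity and exact results for quantum string amplitudes. {\em Comm. Math. Phys.} {\bf 165} (1994), 311-427.
\bibitem{BK}M. Bertola, D. Korotkin, Spaces of abelian differentials and Hitchin's spectral covers. {\em Int. Math. Res. Not.} (2021).
\bibitem{BBCKS}G. Borot, V. Bouchard, N. K. Chidambaram, R. Kramer, S. Shadrin, Taking limits in topological recursion. arXiv:2309.01654.
\bibitem{BE}V. Bouchard, B. Eynard, Think globally, compute locally. arXiv:1211.2302.
\bibitem{BD1}U. Bruzzo, P. Dalakov, Donagi-Markman cubic for the generalised Hitchin system. arXiv:1308.6788.
\bibitem{BD2}U. Bruzzo, P. Dalakov, Seiberg-Witten differentials on the Hitchin base. {\em Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat.} {\bf 118} (2024), 53.
\bibitem{CNST}W. Chaimanowong, P. Norbury, M. Swaddle, M. Tavakol, Airy structures and deformations of curves in surfaces. arXiv:2012.00254.
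\bibitem{CCFZ1}J. Chen, L. Chen, B. Fang, Z. Zong, Conifold gap theorem for topological recursion. arXiv:2608.11960.
\bibitem{CCFZ2}J. Chen, L. Chen, B. Fang, Z. Zong, Conifold factorization in topological recursion and Gromov-Witten theory. arXiv:2610.01557.
\bibitem{CCFZ3}J. Chen, L. Chen, B. Fang, Z. Zong, The conifold gap from the $x$-$y$ swap: local recursion, the formal quintic, and toric mirrors. arXiv:2612.09808.
\bibitem{DOSS}P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, Identification of the Givental formula with the spectral curve topological recursion procedure. {\em Comm. Math. Phys.} {\bf 328} (2014), 669-700.
\bibitem{EMO}B. Eynard, M. Mari\~no, N. Orantin, Holomorphic anomaly and matrix models. {\em J. High Energy Phys.} (2007), no. 6, 058.
\bibitem{EO}B. Eynard, N. Orantin, Invariants of algebraic curves and topological expansion. {\em Commun. Number Theory Phys.} {\bf 1} (2007), 347-452.
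\bibitem{Freed}D. S. Freed, Special K\"ahler manifolds. {\em Comm. Math. Phys.} {\bf 203} (1999), 31-52.
\bibitem{HHP}C. Hertling, L. Hoevenaars, H. Posthuma, Frobenius manifolds, projective special geometry and Hitchin systems. {\em J. Reine Angew. Math.} {\bf 649} (2010), 117-165.
\bibitem{Hit}N. J. Hitchin, Stable bundles and integrable systems. {\em Duke Math. J.} {\bf 54} (1987), 91-114.
\bibitem{HK}M.-x. Huang, A. Klemm, Holomorphic anomaly in gauge theories and matrix models. {\em J. High Energy Phys.} (2007), no. 9, 054.
\bibitem{IKT}K. Iwaki, T. Koike, Y. Takei, Voros coefficients for the hypergeometric differential equations and Eynard-Orantin's topological recursion, Part I: for the Weber equation. arXiv:1805.10945.
\bibitem{KS}M. Kontsevich, Y. Soibelman, Airy structures and symplectic geometry of topological recursion. arXiv:1701.09137.
\bibitem{KZ}D. Korotkin, P. Zograf, Tau functions, Hodge classes and discriminant loci on moduli spaces of Hitchin's spectral covers. arXiv:1907.13000.
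\bibitem{MR}C. Mahadeo, S. Rayan, Topological recursion and variations of spectral curves for twisted Higgs bundles. arXiv:2401.06694.
\bibitem{Mil1}T. Milanov, Analyticity of the total ancestor potential in singularity theory. arXiv:1303.3103.
\bibitem{Mil2}T. Milanov, The Eynard-Orantin recursion for simple singularities. arXiv:1501.03677.
\bibitem{MW}G. Moore, E. Witten, Integration over the $u$-plane in Donaldson theory. {\em Adv. Theor. Math. Phys.} {\bf 1} (1997), 298-387.
\bibitem{Ngo}B. C. Ng\^o, Le lemme fondamental pour les alg\`ebres de Lie. {\em Publ. Math. Inst. Hautes \'Etudes Sci.} {\bf 111} (2010), 1-169.
\bibitem{Str}I. A. B. Strachan, Symmetries and solutions of Getzler's equation for Coxeter and extended affine Weyl Frobenius manifolds. arXiv:math-ph/0205012.
\end{thebibliography}

\end{document}
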